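# General Eigenfunctions of the osp(2|1) Gaudin Magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the eigenvalue equations of the trigonometric $osp(2|1)$ Gaudin magnet on $N$ sites for arbitrary complex spins, magnetic field and eigenvalues, with no Bethe equations imposed. When the spins act by differential operators, every local joint eigenspace has dimension $2^{2N-1}$. It is the spinor module of a Clifford algebra generated by $4N-2$ one-dimensional integrals of an odd current. We give a basis of eigenfunctions in terms of determinants of such integrals. A first-order off-shell equation identifies the Bethe vectors as special members of this family.

## 1 Introduction

A skew-symmetric solution $r(u)$ of the classical Yang-Baxter equation defines commuting Gaudin Hamiltonians [1]
$$G_a=\sum_{b\ne a}r_{ab}(\zeta_a-\zeta_b),\qquad a=1,\dots,N. \tag{1.1}$$
Their eigenvectors are usually sought by the Bethe Ansatz. In the approach of Babujian and Flume [2], one computes the action of $G_a$ on a vector depending on free parameters. The Bethe equations then remove the unwanted terms.

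Lima-Santos and Utiel [3] did this for the trigonometric $osp(2|1)$ matrix in the fundamental representation, and conjectured the result for higher spins. Kulish and Manojlović [4] constructed the Bethe vectors for all highest weights and with a magnetic field. Later work has treated the Bethe equations through superopers [5], and the equations and higher Hamiltonians of larger orthosymplectic algebras [6]. The Bethe Ansatz needs a highest weight vector, and it gives one eigenfunction for special values of the eigenvalues.

Much more is known for $sl_2$. Sklyanin's separation of variables [7] expresses all eigenfunctions, for any eigenvalues, through products of solutions of one equation
$$Q''(x)=T(x)Q(x). \tag{1.2}$$
Brzeziński and Macfarlane [8] introduced the rational $osp(2|1)$ magnet. They found that the wave functions of their simplest oscillator example do not separate in the coordinates of the bosonic model, and asked for a replacement. To our knowledge, the general eigenfunction has remained unknown.

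In this work we find it. Equation (1.2) still controls the problem, but the separated variables $x_i$ become branch points of a function $F(x)^{1/2}$. The eigenfunctions are spinors for an orthogonal space of periods $\int Q\,F^{-1/2}r\,dx$, with $r$ rational. In Grassmann variables $\theta_a$, a basis has the form
$$\Psi=(x_1\cdots x_{N-1})^{\mu_0/2}\,(\det\Pi)^{1/2}\exp\Big(\tfrac12\sum_{a,b}C_{ab}\theta_a\theta_b\Big), \tag{1.3}$$
where $\Pi$ is a matrix of periods and the $C_{ab}$ are ratios of period determinants. No genericity assumption is made on the spins, the field or the eigenvalues.

Two ideas come from elsewhere. Our odd current is a Gaudin version of the supercurrent in the Hamiltonian reduction of $osp(2|1)$ [9]. That supercurrent also appears in the path integral relation with super-Liouville theory [10] and in the critical level realization of [11]. The spinor form of the answer is suggested by Lysenko's $\ell$-adic work on the metaplectic group [12]. There, Whittaker coefficients are square roots of the Clifford algebra of the cohomology of a quadratically twisted local system. Our proofs use none of these results, only elementary facts about Clifford modules [13].

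Section 2 describes the model and expresses its Hamiltonians through the odd current. Section 3 constructs the space of periods. The general solution is obtained in Section 4, and Section 5 specializes it to highest weight representations. Section 6 contains the conclusions.

## 2 Structure of the osp(2|1) Gaudin Model

The superalgebra has odd generators $e,f$ and even generators $h,E,F$, with
$$[h,e]=e,\qquad [h,f]=-f,\qquad \{e,f\}=h,\qquad E=e^2,\qquad F=f^2 .$$
Let $N\ge2$ and let $\Lambda$ be the Grassmann algebra on $\theta_1,\dots,\theta_N$. Put $\bar\theta_a=\partial/\partial\theta_a$, $\gamma_a=\theta_a+\bar\theta_a$ and $\beta_a=\theta_a-\bar\theta_a$. The $\gamma_a,\beta_a$ anticommute, with $\gamma_a^2=1$ and $\beta_a^2=-1$. They span a space $V$ with scalar product $(v,w)=\frac12\{v,w\}$.

For complex spins $j_a$ we set $\mu_a=j_a+\frac12$ and
$$f_a=s_a\gamma_a,\qquad e_a=-\frac12\Big(\gamma_a\frac{\partial}{\partial s_a}+\frac{\mu_a}{s_a}\beta_a\Big),\qquad h_a=-s_a\frac{\partial}{\partial s_a}-\frac12 . \tag{2.1}$$
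The Casimir operator $h^2+h+2fe-4FE$ takes the value $\mu_a^2-\frac14$. The function $|0\rangle=\prod_as_a^{-\mu_a}$ generates the tensor product of the Verma modules with highest weights $j_a$. We let (2.1) act on all locally defined holomorphic functions of $s$ with values in $\Lambda$.

For distinct nonzero $z_a=e^{-2\zeta_a}$ and a magnetic field $g$, the Hamiltonians are
$$G_a=\sum_{b\ne a}\frac{(z_a+z_b)h_ah_b+2z_b(f_ae_b-2F_aE_b)+2z_a(f_be_a-2F_bE_a)}{z_b-z_a}+g\,h_a . \tag{2.2}$$
Those of [3] correspond to $g=0$, $j_a=1$, with ${\cal H}=h$, ${\cal V}^+=e$, ${\cal V}^-=-f$, ${\cal X}^+=2E$ and ${\cal X}^-=-2F$. Since $\sum G_a=g\sum h_a$, the eigenvalue problem reads
$$\sum_ah_a\Psi=m\Psi,\qquad G_a\Psi={\cal E}_a\Psi,\qquad\text{where}\quad \sum_a{\cal E}_a=gm . \tag{2.3}$$

Put $\mu_0=-(m+g)/2$, $\mu_\infty=(m-g)/2$ and $j_0=\mu_0-\frac12$. We use the currents
$$f(x)=\sum_a\frac{f_a}{x-z_a},\qquad h(x)=\sum_a\frac{h_a}{x-z_a}+\frac{j_0}{x},\qquad e(x)=\sum_a\frac{z_ae_a}{x(x-z_a)},$$
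with $F(x)$ defined like $f(x)$ and $E(x)$ like $e(x)$. Let
$$t(x)=h(x)^2-h'(x)+2f(x)e(x)-4F(x)E(x),$$
$$T(x)=\frac{\mu_0^2-\frac14}{x^2}+\sum_a\left(\frac{\mu_a^2-\frac14}{(x-z_a)^2}-\frac{{\cal E}_a+\mu_a^2-\frac14}{x(x-z_a)}\right). \tag{2.4}$$
At infinity $T\sim(\mu_\infty^2-\frac14)x^{-2}$. Comparison of poles shows that, on functions of weight $m$, the operator $t(x)$ is given by (2.4) with $G_a$ in place of ${\cal E}_a$. Hence $xP(x)\,(t(x)-T(x))$, where $P(x)=\prod_a(x-z_a)$, is a polynomial in $x$ of degree at most $N-2$.

Following Sklyanin, we introduce coordinates $\rho,x_1,\dots,x_{N-1}$ by
$$F(x)=\sum_a\frac{s_a^2}{x-z_a}=\rho\,\frac{\prod_i(x-x_i)}{P(x)} .$$
We work in a small polydisc $U$ on which the $x_i$ are distinct and differ from $0$ and the $z_a$. Weight $m$ means that $\Psi$ is proportional to $\rho^{-m/2-N/4}$, so we may restrict to $\rho=1$. The problem (2.3) is then equivalent to
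$$t(x_i)\Psi=T(x_i)\Psi,\qquad i=1,\dots,N-1. \tag{2.5}$$
Here and below, $x_i$ is substituted for $x$ to the left of all derivatives.

Acting on $F(x)$ one finds
$$\partial_i\equiv\frac{\partial}{\partial x_i}=\frac12\sum_a\frac{s_a}{x_i-z_a}\frac{\partial}{\partial s_a},\qquad \hat h_i\equiv h(x_i)=-2\partial_i-\frac{P'(x_i)}{2P(x_i)}+\frac{j_0}{x_i}.$$
Since $[\hat h_i,x_i]=-2$ and $F(x_i)=0$, we obtain
$$t(x_i)=\hat h_i^2+h'(x_i)+2f(x_i)e(x_i). \tag{2.6}$$
This is $4\partial_i^2$ plus operators of order at most one. A solution of (2.5) is therefore determined by the values, at one point, of its $2^{N-1}$ derivatives $\partial_{i_1}\cdots\partial_{i_k}\Psi$ with distinct indices. So **the space of solutions has dimension at most $2^{2N-1}$.**

### 2.1 The Odd Current

Let $\psi=F^{-1/2}f(x)$ and $\nu_i^2=-F'(x_i)$. Near $x_i$ we put $\xi=x_i-x$ and expand
$$\nu_iF^{-1/2}=\xi^{-1/2}(1+q_1\xi+q_2\xi^2+\cdots),\qquad \psi=\xi^{-1/2}(\Gamma_i+\psi_1\xi+\psi_2\xi^2+\cdots).$$
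Thus $\Gamma_i=f(x_i)/\nu_i$ and $2q_1=\sum_{k\ne i}(x_i-x_k)^{-1}-P'(x_i)/P(x_i)$. At the other branch points we choose $F^{1/2}\sim s_a(x-z_a)^{-1/2}$ and $F^{1/2}\sim x^{-1/2}$. We also put $\Gamma_\infty=\sum_af_a$.

The relation $(f(x),f(y))=(F(y)-F(x))/(x-y)$ shows that $\Gamma_1,\dots,\Gamma_{N-1},\Gamma_\infty$ form an orthonormal basis of the span of the $\gamma_a$. Its expansion at $x_i$ also gives
$$(\Gamma_i,\psi_1)=-q_1,\qquad \psi_1^2=-2q_2 . \tag{2.7}$$
At fixed $x$ we have $\partial_if(x)=(f(x)-f(x_i))/2\xi$ and $\partial_iF=F/\xi$. Therefore
$$\partial_i\psi=-\frac{\nu_i\Gamma_i}{2\xi}F^{-1/2},\qquad \partial_i\Gamma_i=-\tfrac12(\psi_1+q_1\Gamma_i),\qquad \partial_i\psi_1=-\tfrac12(3\psi_2+q_2\Gamma_i). \tag{2.8}$$

The odd current is the first-order operator
$$J(x)=\psi'(x)-\psi(x)h(x)+2F(x)^{1/2}e(x). \tag{2.9}$$
The product $F^{1/2}J$ is rational in $x$. On functions of weight $m$,
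$$J\sim-\mu_a\beta_a(x-z_a)^{-3/2},\qquad J\sim-\mu_\infty\Gamma_\infty x^{-3/2},\qquad J=O(1/x) \tag{2.10}$$
at $z_a$, $\infty$ and $0$ respectively. Near $x_i$ we have $J=\xi^{-3/2}(J_{i,0}+J_{i,1}\xi+J_{i,2}\xi^2+\cdots)$, with
$$J_{i,0}=\tfrac12\Gamma_i,\qquad J_{i,1}=-\tfrac12\psi_1-\Gamma_i\hat h_i,\qquad J_{i,2}=-\tfrac32\psi_2-\psi_1\hat h_i+\Gamma_ih'(x_i)+2\nu_ie(x_i).$$

Define $D_i=\frac12\Gamma_iJ_{i,1}$. By (2.8),
$$D_i=\partial_i+\tfrac12\Gamma_i(\partial_i\Gamma_i)+w_i,\qquad w_i=\frac18\sum_{k\ne i}\frac1{x_i-x_k}+\frac{P'(x_i)}{8P(x_i)}-\frac{j_0}{2x_i}. \tag{2.11}$$
The first formula in (2.8) shows that $\partial_i\Gamma_k$ is proportional to $\Gamma_i$ for $k\neq i$, including $k=\infty$. Together with orthonormality, this implies that $D_i$ commutes with every $\Gamma_k$ and $\beta_a$.

The form $\sum w_idx_i$ is closed. So $[D_i,D_k]$ is a combination of commutators of the $\gamma_a$ which commutes with $V$, and therefore $[D_i,D_k]=0$.

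Now put $Y=\Gamma_i\psi_1$, so that $2D_i=-\hat h_i-\frac12Y$. Equations (2.7) and (2.8) give
$$Y^2=2q_2-2q_1Y,\qquad \partial_iY=\tfrac12q_2-\tfrac12q_1Y-\tfrac32\Gamma_i\psi_2 .$$
Consequently
$$4D_i^2=\hat h_i^2+Y\hat h_i-\partial_iY+\tfrac14Y^2=\hat h_i^2+Y\hat h_i+\tfrac32\Gamma_i\psi_2 .$$
Adding $\Gamma_iJ_{i,2}$ and comparing with (2.6), we reach the identity on which the solution rests:
$$t(x_i)=4D_i^2+\Gamma_iJ_{i,2}. \tag{2.12}$$

## 3 Structure of the Space of Periods

Let ${\cal L}=\partial_x^2-T(x)$. The index $p$ on the numbers $b_p$ and $A_p$ below runs over the $N$ sites and $\infty$.

A *form* is a function $\phi=F^{-1/2}r(x)$, together with numbers $b_p$. Here $r$ is rational with finite poles only at $0$, the $z_a$ and the $x_i$. We require $\phi=O(1/x)$ at $0$, and
$$\phi=-\mu_ab_a(x-z_a)^{-3/2}+O\big((x-z_a)^{-1/2}\big),\qquad \phi=-\mu_\infty b_\infty x^{-3/2}+O(x^{-5/2})$$
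at $z_a$ and $\infty$. The number $b_p$ is additional information only when $\mu_p=0$. By (2.10), $J\Psi$ is a $\Lambda$-valued form for every $\Psi$ of weight $m$, with $b_a=\beta_a\Psi$ and $b_\infty=\Gamma_\infty\Psi$.

A *potential* is a function $A=F^{-1/2}r(x)$, where $r$ is rational on the sphere, has poles only at the $x_i$, and vanishes at $0$. It behaves as $A_a(x-z_a)^{1/2}$ at $z_a$ and as $A_\infty x^{1/2}$ at $\infty$. Then ${\cal L}A$ is a form with $b_p=\mu_pA_p$. We define
$$H=\{\text{forms}\}\,/\,{\cal L}\{\text{potentials}\}.$$

At $x_i$ write $\phi=\sum_l\phi_{i,l}\,\xi^{l-3/2}$ and $A=\sum_lA_{i,l}\,\xi^{l+1/2}$, with $l\in\mathbb Z$. The equation ${\cal L}A=\phi$ becomes
$$\phi_{i,l}=(l^2-\tfrac14)A_{i,l}-T(x_i)A_{i,l-2}+\cdots, \tag{3.1}$$
where the omitted terms contain lower coefficients of $A$. Thus ${\cal L}$ is invertible on such series.

The coefficients $A_{i,l}$ with $l\le-2$ can be prescribed freely, and they determine a potential. So each class in $H$ contains exactly one form with $\phi_{i,l}=0$ for $l\le-2$. We call it *reduced*.

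Counting poles, the reduced forms make up a space of dimension at least $4N-2$. Suppose that the $4N-2$ numbers
$$\phi_{i,-1},\quad\phi_{i,0},\quad\phi_{i,1},\quad b_p \tag{3.2}$$
vanish for a reduced form. Then $xPr$ is a polynomial of degree at most $N-2$ which vanishes at all the $x_i$, so $r=0$. Hence $\dim H=4N-2$, and (3.2) are coordinates on $H$.

Consider the bilinear form
$$B(\phi,\tilde\phi)=\sum_i\mathop{\rm res}_{x=x_i}({\cal L}^{-1}\phi)\,\tilde\phi\,dx-\sum_ab_a\tilde b_a+b_\infty\tilde b_\infty . \tag{3.3}$$
Integration by parts shows that it is symmetric. For $\phi={\cal L}A$ it is the sum of all residues of the rational differential $A\tilde\phi\,dx$, which is zero. So $B$ is defined on $H$.

The residue at $x_i$ equals $-\sum_lA_{i,l}\tilde\phi_{i,-l}$, where $A={\cal L}^{-1}\phi$. For reduced forms, (3.1) therefore gives
$$B(\phi,\phi)=\sum_i\Big(4\phi_{i,0}^2-\tfrac83\phi_{i,1}\phi_{i,-1}-\tfrac{16}9T(x_i)\phi_{i,-1}^2\Big)-\sum_ab_a^2+b_\infty^2 . \tag{3.4}$$
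In particular $B$ is nondegenerate.

Let $I\subset H$ be the isotropic subspace with basis
$$\phi^{(k)}=F^{-1/2}\,x^{k-2}/P(x),\qquad b_p=0,\qquad k=1,\dots,N-1.$$
Among the coordinates (3.2), only the $\phi_{i,1}$ are nonzero on $I$. Its orthogonal $I^\perp$ is given by the equations $\phi_{i,-1}=0$. The map
$$\kappa(\phi)=2\sum_i\phi_{i,0}\Gamma_i-\sum_ab_a\beta_a+b_\infty\Gamma_\infty$$
is an isometry from $I^\perp/I$ onto $V$.

Let $\eta_i\in H$ have $(i,-1)$ coordinate $-\frac34$ and all other coordinates zero. Then $B(\eta_i,\eta_k)=-\delta_{ik}T(x_i)$, and $B(\eta_i,\phi)=\phi_{i,1}$ for $\phi\in I^\perp$. For $\Psi$ of weight $m$ we get
$$B(\phi,J\Psi)=\kappa(\phi)\Psi\quad(\phi\in I^\perp),\qquad B(\eta_i,J\Psi)=2\Gamma_iD_i\Psi . \tag{3.5}$$

Since ${\cal L}$ does not depend on the $x_i$, differentiation of $(\phi,b)$ at fixed $x$ defines a flat connection $\nabla$ on $H$. It preserves (3.3). On expansion coefficients it acts by
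$$(\nabla_i\phi)_{k,l}=\partial_i\phi_{k,l}+\delta_{ik}(l-\tfrac12)\phi_{i,l+1}. \tag{3.6}$$
For a section $\phi$ of $I^\perp$, it follows that $\nabla_i\phi-2\phi_{i,0}\eta_i$ lies in $I^\perp$, and
$$\kappa(\nabla_i\phi-2\phi_{i,0}\eta_i)=[D_i,\kappa(\phi)]-\phi_{i,1}\Gamma_i . \tag{3.7}$$
We denote by ${\cal H}$ the $(4N-2)$-dimensional space of flat sections of $H$.

### 3.1 Period Integrals

We now show that flat sections are given by integrals. Join $x_1$ to each other point $p$ of $\{0,\infty,z_a,x_k\}$ by paths which meet only at $x_1$. Integrals ending at $x_1$ are understood as finite parts, that is, half-integer powers of $\xi$ are integrated term by term. We call *periods* the following functionals of $\phi$:

1. $\int Q\phi\,dx$ along the loop from $x_1$ around $p$ and back, where $Q$ is any solution of (1.2).
2. $\int_{x_1}^pQ_p\phi\,dx$, for $p\in\{0,\infty,z_a\}$ with ${\rm Re}\,\mu_p\ne0$, where $Q_p$ is the solution of (1.2) subdominant at $p$. This integral converges at $p$.
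3. $b_p$, for $p\in\{\infty,z_a\}$ with $\mu_p=0$.

Since $Q\,{\cal L}A=(QA'-Q'A)'$, the periods vanish on ${\cal L}A$ for every potential $A$. They also commute with $\partial_i$. So each of them equals $B(\ell,\cdot)$ for some $\ell\in{\cal H}$.

Suppose that all periods of $\phi$ vanish. Continue the local solution $A={\cal L}^{-1}\phi$ from $x_1$. After a loop it changes, up to the sign of $F^{1/2}$, by a solution of (1.2). The integrals of type 1 are the Wronskians of this solution with $Q$, so it is zero. Hence $F^{1/2}A$ is single-valued. It is rational, because the singularities of ${\cal L}$ are regular.

If $A$ were more singular than a potential at $p\in\{0,\infty,z_a\}$, its leading exponent would be the dominant indicial root of ${\cal L}$, with $\mu_p$ real and nonzero. The integral of type 2 would then equal $\lim_{x\to p}(Q_pA'-Q_p'A)\ne0$. So $A$ is a potential.

Finally, $b_p=\mu_pA_p$ holds automatically if $\mu_p\neq0$, and by type 3 otherwise. Thus $\phi=0$ in $H$. We conclude that **the periods span the functionals $B(\ell,\cdot)$, $\ell\in{\cal H}$, for all values of the parameters.** The scalar product on ${\cal H}$ can be computed from (3.4) and the periods at any one point of $U$.

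## 4 General Eigenfunctions

### 4.1 The Spinor Solution

Let $S$ be the irreducible module of the Clifford algebra of ${\cal H}$, with $c(\ell)^2=B(\ell,\ell)$. It has dimension $2^{2N-1}$. Each fibre of $H$ is identified with ${\cal H}$. A section $\phi$ therefore gives a family of operators $c(\phi)$ on $S$, with $\partial_ic(\phi)=c(\nabla_i\phi)$.

The quotient $S/c(I)S$ has dimension $2^N$, so it is the irreducible Clifford module of $I^\perp/I\simeq V$. Hence there is a nowhere vanishing holomorphic family of maps $\pi:S\to\Lambda$, unique up to a scalar function, such that
$$\pi\,c(\phi)=\kappa(\phi)\,\pi,\qquad\phi\in I^\perp . \tag{4.1}$$

Apply $D_i$ to (4.1) and use (3.7). This gives
$$(D_i\pi)\,c(\phi)-\kappa(\phi)\,D_i\pi=\phi_{i,1}\Gamma_i\pi-2\phi_{i,0}\,\pi c(\eta_i).$$
The map $\frac12\Gamma_i\pi c(\eta_i)$ satisfies the same equation as $D_i\pi$, because $\{c(\eta_i),c(\phi)\}=2\phi_{i,1}$ and $\{\Gamma_i,\kappa(\phi)\}=4\phi_{i,0}$. By the uniqueness of $\pi$,
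$$D_i\pi=\tfrac12\Gamma_i\pi c(\eta_i)+\tau_i\pi$$
with scalar functions $\tau_i$.

For $k\ne i$, (3.6) gives $\nabla_k\eta_i\in I$. Also $c(\eta_i)$ anticommutes with $c(\eta_k)$, and $\Gamma_i$ with $\Gamma_k$. The equation $[D_i,D_k]\pi=0$ then reduces to $\partial_i\tau_k=\partial_k\tau_i$. We can therefore rescale $\pi$ so that
$$D_i\pi=\tfrac12\Gamma_i\,\pi\,c(\eta_i). \tag{4.2}$$

Take any $\sigma\in S$ and put $\Psi=\pi\sigma$, extended with weight $m$. Comparing (4.1) and (4.2) with (3.5), we find
$$\pi\,c(\phi)\,\sigma=B(\phi,J\Psi)\qquad\text{for all }\phi\in H. \tag{4.3}$$
A second application of $D_i$ gives
$$4D_i^2\Psi=\pi c(\eta_i)^2\sigma+2\Gamma_i\pi c(\nabla_i\eta_i)\sigma=-T(x_i)\Psi+2\Gamma_iB(\nabla_i\eta_i,J\Psi).$$

Before reduction, the form $\nabla_i\eta_i$ has $b_p=0$. By (3.6), its only nonzero coefficient with $l\le0$ is $(\nabla_i\eta_i)_{i,-2}=\frac{15}8$. By (3.1), its local inverse under ${\cal L}$ has
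$$A_{i,-2}=\tfrac12,\qquad A_{i,-1}=0,\qquad A_{i,0}=-2T(x_i).$$
Hence $B(\nabla_i\eta_i,J\Psi)=-\frac12J_{i,2}\Psi+T(x_i)\Gamma_i\Psi$, and
$$(4D_i^2+\Gamma_iJ_{i,2})\Psi=T(x_i)\Psi .$$
By (2.12), this is the eigenvalue equation (2.5).

By (4.3), the kernel of $\sigma\mapsto\pi\sigma$ is stable under $c({\cal H})$. It is not the whole of $S$, so it is zero. The dimension bound of Section 2 now completes the proof of our main result.

**Theorem 1.** *Let $j_a,g,m,{\cal E}_a$ be any complex numbers with $\sum{\cal E}_a=gm$. The solutions of (2.3) on $U$ form a space of dimension $2^{2N-1}$, and $\sigma\mapsto\pi\sigma$ is an isomorphism from $S$ onto it. The periods of the odd current,*
$$J_\ell=B(\ell,J),\qquad\ell\in{\cal H},$$
*preserve this space and act on it irreducibly, with $\{J_\ell,J_{\ell'}\}=2B(\ell,\ell')$.*

### 4.2 Determinant Formula

Let $L\subset{\cal H}$ be a maximal isotropic subspace, with basis $\ell_1,\dots,\ell_{2N-1}$. Let $\sigma_L\neq0$ be the spinor annihilated by $c(L)$, and put $\Psi_L=\pi\sigma_L$.

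At a point where $\Psi_L\ne0$ we have $L\cap I=0$. Indeed, a nonzero $\ell\in L\cap I$ would give $\sigma_L\in c(\ell)S$, which $\pi$ annihilates. So $L+I^\perp=H$, and $\kappa(L\cap I^\perp)$ is a maximal isotropic subspace of $V$.

Consider the equations $J_\ell\Psi=0$, $\ell\in L$, for a function of weight $m$. By (3.5), those with $\ell\in I^\perp$ fix the value of $\Psi$ up to a factor, and the others express $D_i\Psi$ through $\Psi$. Their only solutions are therefore the multiples of $\Psi_L$.

To solve these equations, introduce the $V$-valued function
$$J^\circ=\psi'+\Big(\frac{P'}{2P}-\frac{2\mu_\infty+N-1}{2x}\Big)\psi-F^{1/2}\sum_a\frac{\mu_az_a\beta_a}{s_a\,x(x-z_a)} .$$
It has the same leading coefficients as $J$ at the $x_i$, the $z_a$ and $\infty$. For $v\in V$, let $\phi[v]=(v,J^\circ)$, with $b_a=(v,\beta_a)$ and $b_\infty=(v,\Gamma_\infty)$. This form lies in $I^\perp$, and $\kappa(\phi[v])=v$.

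Let $\Psi_0$ be the component of $\Psi_L$ of degree zero in the $\theta_a$. We may assume $\Psi_0\not\equiv0$. Otherwise we expand around a monomial $\prod_{a\in{\cal A}}\theta_a$ that occurs in $\Psi_L$, which exchanges the roles of $\theta_a$ and $\bar\theta_a$ for $a\in{\cal A}$.

The $2N-1$ forms
$$\phi^{(1)},\dots,\phi^{(N-1)},\ \phi[\theta_1],\dots,\phi[\theta_N] \tag{4.4}$$
span a maximal isotropic subspace $M$. The degree zero component of $\pi c(\phi)$ vanishes for $\phi\in M$. As above, it follows that $H=L\oplus M$ wherever $\Psi_0\ne0$.

Let $\Pi$ be the square matrix of periods $B(\ell_\alpha,\phi)$ of the forms (4.4). Let $\Pi_{ab}$ be obtained from it by replacing $\phi[\theta_b]$ with $\phi[\bar\theta_a]$. By Cramer's rule, $L$ contains an element congruent modulo $I$ to $\phi[\bar\theta_a]-\sum_bC_{ab}\phi[\theta_b]$, where
$$C_{ab}=\det\Pi_{ab}/\det\Pi . \tag{4.5}$$
Isotropy makes $C$ antisymmetric. The equations $(\bar\theta_a-\sum_bC_{ab}\theta_b)\Psi_L=0$ then give
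$$\Psi_L=\Psi_0\exp\Big(\tfrac12\sum C_{ab}\theta_a\theta_b\Big).$$

It remains to find $\Psi_0$. For $v\in V$, let $\hat v\in I^\perp$ be the element with $\kappa(\hat v)=v$ and all $\hat v_{k,1}=0$. Fix $i$, and put $\zeta=\eta_i-\widehat{\partial_i\Gamma_i}$ and $\hat\Gamma=\hat\Gamma_i$. Then $B(\hat\Gamma,\zeta)=0$. Equations (2.11) and (4.2) give
$$\partial_i\pi=\tfrac12\pi c(\hat\Gamma)c(\zeta)-w_i\pi .$$
With superscripts denoting components in $L\oplus M$, we obtain
$$\partial_i\log\Psi_0=B(\hat\Gamma^L,\zeta^M)-w_i . \tag{4.6}$$

For each form $\phi$ in (4.4), the vector $\kappa(\phi)$ is constant. So (3.7) and (2.11) give
$$\nabla_i\phi=B(\hat\Gamma,\phi)\,\zeta-B(\zeta,\phi)\,\hat\Gamma+R(\phi),\qquad R(\phi)\in I .$$
Extend $R$ linearly to $M$. The logarithmic derivative of $\det\Pi$ is the trace of the $M$-component of this expression:
$$\partial_i\log\det\Pi=B(\hat\Gamma^L,\zeta^M)-B(\zeta^L,\hat\Gamma^M)+{\rm tr}\,R|_I=2B(\hat\Gamma^L,\zeta^M)+{\rm tr}\,R|_I . \tag{4.7}$$

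For the basis of $I$, (3.6) gives $R(\phi)_{k,1}=\partial_i\phi_{k,1}+\frac12\delta_{ik}\phi_{i,2}$. To compute the trace we need two facts.

- The Vandermonde formula gives $\det(\phi^{(k)}_{l,1})={\rm const}\cdot\prod_lx_l^{-1}P(x_l)^{-1/2}$.
- The element of $I$ with $\phi_{k,1}=\delta_{ik}$ is $x_iF^{1/2}/(\nu_ix\xi)$, and it has $\phi_{i,2}=x_i^{-1}-q_1$.

Therefore
$${\rm tr}\,R|_I=-\frac1{x_i}-\frac{P'(x_i)}{2P(x_i)}+\frac12\Big(\frac1{x_i}-q_1\Big)=-2w_i-\frac{\mu_0}{x_i}.$$
Equations (4.6) and (4.7) now give $\partial_i\log(\Psi_0^2/\det\Pi)=\mu_0/x_i$.

**Theorem 2.** *For each maximal isotropic $L\subset{\cal H}$, the equations $J_\ell\Psi=0$, $\ell\in L$, have a unique solution of weight $m$ up to a constant factor. It solves (2.3). With the above choice of polarization, on $\rho=1$,*
$$\Psi_L=(x_1\cdots x_{N-1})^{\mu_0/2}\,(\det\Pi)^{1/2}\,\exp\Big(\frac12\sum_{a,b}\frac{\det\Pi_{ab}}{\det\Pi}\,\theta_a\theta_b\Big). \tag{4.8}$$
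*As $L$ runs over the $2^{2N-1}$ coordinate maximal isotropic subspaces of a hyperbolic basis of ${\cal H}$, these functions form a basis of all solutions.*

The last assertion holds because the corresponding $\sigma_L$ are the Fock basis of $S$.

## 5 Highest Representations

We now locate the Bethe vectors in the family (4.8). For distinct $u_k\notin\{0,z_a\}$, they are defined by $\Phi_0=|0\rangle$ and
$$\Phi_n(u_1,\dots,u_n)=f(u_1)\Phi_{n-1}(\hat u_1)+2F(u_1)\sum_{k=2}^n\frac{(-1)^k}{u_1-u_k}\Phi_{n-2}(\hat u_1,\hat u_k), \tag{5.1}$$
where a hat marks an omitted argument. In multiplicative variables, and up to the factor $\prod_k2u_k$, these are the vectors of [3]. Their weight is $m=\sum j_a-n$. Put
$$\lambda(x)=\sum_a\frac{j_a}{x-z_a}+\frac{j_0}x,\qquad\omega(x)=\lambda(x)-\sum_k\frac1{x-u_k},\qquad\omega_k=\lambda(u_k)-\sum_{l\ne k}\frac1{u_k-u_l}.$$
The Bethe equations are $\omega_k=0$.

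### 5.1 First-Order Off-Shell Equation

Take odd parameters $\varepsilon_k$ and put $\tilde\varepsilon_k=\sum_{l\ne k}\varepsilon_l/(u_k-u_l)$. Define
$$\alpha(x)=\sum_k\frac{\varepsilon_k}{u_k-x},\qquad\delta(x)=-\sum_k\frac{\varepsilon_k\tilde\varepsilon_k}{u_k-x},\qquad\Phi=\prod_ae^{\alpha(z_a)f_a+\delta(z_a)F_a}|0\rangle .$$
A calculation at one site gives
$$h_a\Phi=\big(j_a-\alpha(z_a)f_a-2\delta(z_a)F_a\big)\Phi,\qquad e_a\Phi=-\big(j_a\alpha(z_a)+\delta(z_a)f_a\big)\Phi,$$
$$\beta_a\Phi=\big(\gamma_a+2s_a\alpha(z_a)\big)\Phi. \tag{5.2}$$
Moreover, $\partial\delta(z)/\partial\varepsilon_k+\alpha(z)/(u_k-z)=\varepsilon_k/(u_k-z)^2-2\tilde\varepsilon_k/(u_k-z)$. This implies
$$\varepsilon_k\frac{\partial\Phi}{\partial\varepsilon_k}=\varepsilon_k\big(f(u_k)-2\tilde\varepsilon_kF(u_k)\big)\Phi . \tag{5.3}$$
For $k=1$, (5.3) is the recursion (5.1). So the coefficient of $\varepsilon_n\cdots\varepsilon_1$ in $\Phi$ is $\Phi_n$. We write $\doteq$ for equality of these top coefficients.

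Summing the one-site formulas by partial fractions, we get
$$h(x)\Phi=\Big(\lambda-\alpha f-2\delta F-\sum_k\frac{\varepsilon_k\big(f(u_k)-2\tilde\varepsilon_kF(u_k)\big)}{x-u_k}\Big)\Phi,$$
$$e(x)\Phi=-\Big(\alpha\lambda+\delta f+\sum_k\frac{u_k\,\varepsilon_k\big(\lambda(u_k)-\tilde\varepsilon_kf(u_k)\big)}{x(x-u_k)}\Big)\Phi,$$
where unwritten arguments are $x$. By (5.3), $-\varepsilon_k\tilde\varepsilon_kf(u_k)\Phi\doteq\tilde\varepsilon_k\Phi$. Using (5.3) also in the first line, and collecting the coefficient of each $\varepsilon_k$ in the second, we find
$$h(x)\Phi\doteq(\omega-\alpha f-2\delta F)\Phi,\qquad e(x)\Phi\doteq\Big(\alpha'-\omega\alpha-\delta f-\sum_k\frac{\varepsilon_ku_k\omega_k}{x(x-u_k)}\Big)\Phi .$$

Insert these into (2.9). The terms with $\delta$ cancel, and $f(x)^2=-F'(x)$ gives $\psi\alpha f=2(F^{1/2})'\alpha$. The terms without $\omega_k$ combine into $(\partial_x-\omega)(\psi+2F^{1/2}\alpha)\Phi$. For arbitrary $u_k$ we thus obtain
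$$J(x)\Phi_n=(\partial_x-\omega)\Big(F^{-1/2}\Phi_{n+1}(x,u_1,\dots,u_n)\Big)+2F^{1/2}\sum_k\frac{(-1)^{k-1}u_k\omega_k}{x(x-u_k)}\,\Phi_{n-1}(\hat u_k). \tag{5.4}$$

### 5.2 Bethe Vectors and Other Eigenvectors

Assume now that all $\omega_k=0$, and that the $x_i$ avoid the $u_k$ on $U$. Then $T=\omega^2-\omega'$ has the form (2.4), with
$${\cal E}_a=gj_a-j_a\sum_{b\ne a}j_b\frac{z_a+z_b}{z_a-z_b}+j_a\sum_k\frac{z_a+u_k}{z_a-u_k}, \tag{5.5}$$
and ${\cal L}=(\partial_x-\omega)(\partial_x+\omega)$.

Consider functions $\chi=F^{-1/2}r$, where $r$ is rational and vanishes at infinity. We allow $r$ arbitrary poles at the $x_i$, simple poles at the $z_a$ and $u_k$, and no others. We also require $(\partial_x-\omega)\chi$ to be regular at each $u_k$, which means that $\chi$ has no constant term there.

Then $(\partial_x-\omega)\chi$ is a form, whose $b_a$ and $b_\infty$ we take to be the coefficients of $(x-z_a)^{-1/2}$ and $x^{-1/2}$ in $\chi$. Let $K\subset H$ be the space of these classes. It has three properties.

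- It is stable under $\nabla$, since the conditions on $\chi$ are stable under $\partial_i$.
- It is isotropic. Integration by parts turns (3.3) into minus the sum of the residues of $\chi\tilde\chi\,dx$ at the branch points. The residues at the $u_k$ vanish, so this sum is zero.
- It has dimension at least $2N-1$. The functions $\chi$ for which $r$ has at most simple poles at the $x_i$ form a space of at least this dimension. They give reduced forms, and $\partial_x-\omega$ is injective on them because they branch at $x_1$.

So $K$ is a maximal isotropic subspace of ${\cal H}$.

By (5.4), $J\Phi_n$ takes values in $K\otimes\Lambda$. Here (5.2) shows that the numbers $b_a$ agree even when $\mu_a=0$, and $b_\infty=\Gamma_\infty\Phi_n$ on both sides. Hence $J_\ell\Phi_n=0$ for all $\ell\in K$, and Theorem 2 gives the following.

**Theorem 3.** *For arbitrary complex $j_a$ and $g$, the vectors (5.1) satisfy the off-shell equation (5.4). If the Bethe equations hold, $\Phi_n$ is a constant multiple of $\Psi_K$. In particular, it solves (2.3) with the eigenvalues (5.5).*

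The last sentence recovers the eigenvector theorems of [3, 4]. The Bethe vector spans at most one of the $2^{2N-1}$ dimensions of its eigenspace.

Theorem 1 also covers Jordan blocks. The solution with prescribed initial data in (2.5) exists for every ${\cal E}$. It depends holomorphically on ${\cal E}$, since it solves linear ordinary differential equations along rays.

Let $W_k$ be the space of weight $m$ functions annihilated by all products of $k$ operators $G_a-{\cal E}_a$. Applying the monomials of degree $k-1$ in $N-1$ independent operators $G_a-{\cal E}_a$ embeds $W_k/W_{k-1}$ into a direct sum of copies of $W_1$. The derivatives of order $k-1$ of the eigenfunctions with respect to ${\cal E}$ fill this sum. By induction, every generalized eigenfunction is a finite sum of derivatives of eigenfunctions with respect to ${\cal E}$.

The finite-dimensional magnets are quotients of tensor products of Verma modules. Each of their eigenvectors, whether or not it is a Bethe vector, lifts to a generalized eigenvector and is therefore the image of such a sum.

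## 6 Conclusion

We have solved the trigonometric $osp(2|1)$ Gaudin eigenvalue equations for all spins, fields and eigenvalues. The product formula of the $sl_2$ model is replaced by (4.8), which needs only one-dimensional integrals of solutions of a scalar second-order equation. The period operators $J_\ell$ form a Clifford algebra acting irreducibly on each eigenspace, and the Bethe vectors are pure spinors for it.

The solution is local in the variables $s_a$. Selecting the eigenvalues that occur in a given representation requires boundary conditions on (4.8), which we have treated only in the Bethe case. We have also not considered the Knizhnik-Zamolodchikov equation, for which (2.12) may be a useful starting point.
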